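\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CA}{\mathcal{CA}}
\newcommand{\lam}{\lambda}

\title{Mixing times of the biased card shuffling\\
and the meeting of two consecutive cards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A deck of $N$ numbered cards is shuffled by repeatedly choosing two
neighboring cards at random and putting them in increasing order with
probability $p$, and in decreasing order otherwise. Benjamini, Berger,
Hoffman and Mossel proved that for $p\neq 1/2$ the deck mixes in $O(N^2)$
steps. We give a self-contained proof of about a page. No other card can
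tell card $k$ from card $k+1$, so two decks that differ by exchanging them
become equal as soon as these two cards are chosen together. One
supermartingale bounds the time this takes. The proof uses no exclusion
process, no monotonicity, no path metric and no information about the
stationary distribution.
\end{abstract}

\section{Introduction}

The biased card shuffling is a basic example of a local sampling algorithm
whose target distribution is far from uniform. Its mixing time was found,
up to a constant factor, in \cite{BBHM}. That proof and the shorter ones
that followed it replace the deck by a family of exclusion processes. In
this paper we work with the deck itself, and reduce the theorem to a
question about two of its cards.

\subsection{The biased card shuffling chains}

Let $N\geq 2$. A {\bf deck} is an ordering
$\sigma=(\sigma(1),\dots,\sigma(N))$ of the cards $1,\dots,N$. For
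$1\leq i<N$, {\bf gap $i$} lies between positions $i$ and $i+1$.
Throughout, $0\leq p\leq 1$ and $q=1-p$.

\begin{defn}
To {\bf update} a gap, toss a coin that shows heads with probability $p$.
On heads put the two cards next to the gap in increasing order, and on
tails put them in decreasing order. The discrete time chain $\CA_d(N,p)$
updates one uniformly chosen gap per step. The continuous time chain
$\CA(N,p)$ updates each gap at rate $1$, independently.
\end{defn}

\begin{defn}
Let $p>1/2$ and $\theta=q/p$. The {\bf Metropolis biased card shuffling}
also chooses one uniform gap per step. It always switches a decreasing
pair, and it switches an increasing pair with probability $\theta$.
\end{defn}

\subsection{Main results}

For any of these chains, write $P_t(\sigma,\cdot)$ for the law at time $t$
when the initial deck is $\sigma$. As in \cite{BBHM}, the {\bf mixing time}
is $\inf\{t: d(t)\leq e^{-1}\}$, where
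\[
d(t)=\max_{\sigma,\tau}\|P_t(\sigma,\cdot)-P_t(\tau,\cdot)\|_{TV}.
\]
The following three statements are due to Benjamini, Berger, Hoffman and
Mossel \cite{BBHM}. The first is their main theorem.

\begin{thm}\label{thm:disc}
For each $p\in[0,1]$ other than $1/2$ there is $K=K(p)$ such that, for
every $N$, the chain $\CA_d(N,p)$ has mixing time at most $KN^2$.
\end{thm}

\begin{cor}\label{cor:met}
For each $p\in(1/2,1]$ there is $K'=K'(p)$ such that, for every $N$, the
Metropolis biased card shuffling has mixing time at most $K'N^2$.
\end{cor}

\begin{thm}\label{thm:cont}
For each $p\in[0,1]$ other than $1/2$ there is $K=K(p)$ such that, for
every $N$, the chain $\CA(N,p)$ has mixing time at most $KN$.
\end{thm}

\subsection{Motivations and related results}

Diaconis and Ram \cite{DR} used the Hecke algebra to analyze a version of
the Metropolis chain that visits the gaps in a fixed order. They
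conjectured the $O(N^2)$ bound for gaps chosen at random. Some bias is
needed, since for $p=1/2$ Wilson \cite{W} showed that the order is
$N^3\log N$.

The proof in \cite{BBHM} goes through Wilson's height functions, the
exclusion process on $\mathbb Z$, its blocking measure, and Kipnis's
estimates for a tagged particle. Greenberg, Pascoe and Randall \cite{GPR}
gave a much simpler treatment of the finite exclusion process by path
coupling with an exponential metric; see also Levin and Peres \cite{LP}.
Labb\'e and Lacoin \cite{LL} obtained such a contraction from the discrete
Hopf--Cole transform, and went on to prove cutoff. Zhang \cite{Z} found the
cutoff profile. For biases that depend on the two cards, see
\cite{GLV,GZ}.

\subsection{The meeting time of two consecutive cards}

Cards $k$ and $k+1$ {\bf meet} at a step of $\CA_d(N,p)$ if they are the
two cards next to the chosen gap. Let $T_k\geq 1$ be the first step at
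which they meet.

For $p>1/2$ we fix constants $\lam>1$ and $0<\gamma<1$ with
\begin{equation}\label{eq:const}
\frac{p}{\lam}\leq\frac{1-\gamma}{2}
\qquad\text{and}\qquad
q\lam\leq\frac{1-\gamma}{2}.
\end{equation}
If $p<1$, take $\lam=\sqrt{p/q}$ and $\gamma=1-2\sqrt{pq}$. If $p=1$, take
$\lam=4$ and $\gamma=1/2$. This is the only place where the bias is used.

\begin{thm}\label{thm:meet}
Let $p>1/2$. For every initial deck $\sigma$, every $1\leq k<N$ and every
integer $t\geq 0$,
\[
\prob_\sigma(T_k>t)\leq N\lam^N\Bigl(1-\frac{\gamma}{N-1}\Bigr)^t.
\]
\end{thm}

This takes the place of the hitting time estimate on $\mathbb Z$ in
\cite{BBHM}, which we neither use nor reprove.

\subsection{Remarks on techniques}

The closest earlier arguments, and the shortest we know, are those of
\cite{GPR,LP} and \cite[Section 3]{LL}. To reach Theorem \ref{thm:disc}
along those lines, one encodes the deck by $N-1$ height functions and shows
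that each of them contracts. This is done either by path coupling in a
weighted path metric, with a check of the possible local shapes, or by a
monotone coupling, extremal configurations and an explicit eigenfunction.
One then reassembles the deck from its height functions.

We keep one ingredient of those proofs, the exponential weight. Up to a
constant factor, the function $W$ of Section \ref{sec:weight} is the
distance of \cite{GPR} between two particular height functions. Lemma
\ref{lem:gap} is a form of G\"artner's Hopf--Cole identity \cite{G}, as
used in \cite{LL,LP}. Joining two states through a chain of neighbors is
the idea of Bubley and Dyer \cite{BD}.

The simplification comes from the choice of neighbors. We exchange
consecutive \emph{labels}, however far apart they lie in the deck. Two such
decks remain neighbors until the moment they coalesce. The disagreement
never spreads, so we need no order or metric on decks, and only one deck has
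to be followed. The underlying symmetry is familiar in algebraic form: left
and right multiplication in the Hecke algebra commute (see \cite{DR,B} for
this framework). In the language of particle systems, $k$ and $k+1$ are two
second class particles. Collisions of such pairs are studied in \cite{FGM},
and in connection with mixing on the circle in \cite{SS}. We are not aware
of an earlier proof of Theorem \ref{thm:disc} by this reduction.

\subsection{Road map}

Section \ref{sec:couple} bounds $d(t)$ by the tails of the meeting times.
Section \ref{sec:weight} defines the weight and computes the effect of one
update. Section \ref{sec:main} combines the two. No outside result is used
beyond the coupling inequality for total variation distance.

\section{Coupling card shuffling to a meeting time}\label{sec:couple}

\begin{lemma}\label{lem:couple}
For the chain $\CA_d(N,p)$,
\[
d(t)\leq\binom N2\max_{\sigma,k}\prob_\sigma(T_k>t).
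\]
\end{lemma}

\begin{proof}
Let $\sigma^*$ be $\sigma$ with cards $k$ and $k+1$ exchanged, and shuffle
both decks with the same gaps and coins. Every other card is smaller than
both $k$ and $k+1$ or larger than both. So a step at which these two do not
meet switches the chosen pair in both decks or in neither, and the decks
still differ by the same exchange. At step $T_k$ the two cards are put in
the same order in both decks, and from then on the decks are equal. Hence
\[
\|P_t(\sigma,\cdot)-P_t(\sigma^*,\cdot)\|_{TV}\leq\prob_\sigma(T_k>t).
\]
Any deck can be turned into any other by at most $\binom N2$ exchanges of
consecutive labels: apply bubble sort to the list of the positions of cards
$1,\dots,N$. The triangle inequality finishes the proof.
\end{proof}

\section{The weight of a deck}\label{sec:weight}

Fix $p>1/2$ and $k$. Call a card {\bf low} if it is smaller than $k$, and
{\bf high} if it is larger than $k+1$. If a set $A$ of cards contains
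exactly one of $k$ and $k+1$, put
\[
w(A)=\lam^{\#\{\text{high cards in }A\}+\#\{\text{low cards not in }A\}}.
\]
Otherwise put $w(A)=0$. In either case,
\begin{equation}\label{eq:rule}
\text{adding a low card divides $w$ by $\lam$; adding a high card
multiplies it by $\lam$.}
\end{equation}
For a deck $\sigma$ and $0\leq i\leq N$, let
\[
w_i=w_i(\sigma)=w(\{\sigma(1),\dots,\sigma(i)\}),
\qquad
W=W(\sigma)=\sum_{i=1}^{N-1}w_i .
\]
Then $w_0=w_N=0$. Since at least one gap separates $k$ from $k+1$,
\begin{equation}\label{eq:range}
1\leq W\leq N\lam^N.
\end{equation}

\begin{lemma}\label{lem:gap}
An update of gap $i$ does not change $w_j$ for $j\neq i$. Unless the cards
next to the gap are $k$ and $k+1$, the new value of $w_i$ has expectation at
most $\frac{1-\gamma}{2}(w_{i-1}+w_{i+1})$.
\end{lemma}

\begin{proof}
For $j\neq i$ the set of the first $j$ cards does not change. Let $x<y$ be
the cards next to the gap and let $A$ be the set of the first $i-1$ cards,
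so that $w_{i-1}=w(A)$ and $w_{i+1}=w(A\cup\{x,y\})$. Since
$(x,y)\neq(k,k+1)$, either $x$ is low or $y$ is high. By \eqref{eq:rule},
the expectation in question is
\[
p\,w(A\cup\{x\})+q\,w(A\cup\{y\})=
\begin{cases}
(p/\lam)\,w_{i-1}+q\lam\,w_{i+1}&\text{if $x$ is low},\\
(p/\lam)\,w_{i+1}+q\lam\,w_{i-1}&\text{if $y$ is high}.
\end{cases}
\]
Now apply \eqref{eq:const}.
\end{proof}

\section{Proof of main results}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:meet}]
Let $\sigma_t$ be the deck after $t$ steps. Average Lemma \ref{lem:gap}
over the chosen gap. A gap at which $k$ and $k+1$ meet contributes zero to
the left side below, and every bracket is nonnegative. Therefore
\begin{equation}\label{eq:drift}
\begin{split}
\E_\sigma\bigl[W(\sigma_1)\one_{\{T_k>1\}}\bigr]
&\leq\frac1{N-1}\sum_{i=1}^{N-1}
 \Bigl[W-w_i+\frac{1-\gamma}{2}(w_{i-1}+w_{i+1})\Bigr]\\
&\leq\Bigl(1-\frac{\gamma}{N-1}\Bigr)W(\sigma).
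\end{split}
\end{equation}
Iterating with the Markov property and using \eqref{eq:range},
\[
\prob_\sigma(T_k>t)\leq\E_\sigma\bigl[W(\sigma_t)\one_{\{T_k>t\}}\bigr]
\leq N\lam^N\Bigl(1-\frac{\gamma}{N-1}\Bigr)^t. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:disc} and \ref{thm:cont}]
Relabeling each card $c$ as $N+1-c$ interchanges $p$ and $q$, so we may
assume $p>1/2$. By Lemma \ref{lem:couple} and Theorem \ref{thm:meet}, the
discrete time chain satisfies
\begin{equation}\label{eq:final}
d(t)\leq N^3\lam^N\Bigl(1-\frac{\gamma}{N-1}\Bigr)^t
\leq N^3\lam^Ne^{-\gamma t/N}.
\end{equation}
Let $K=\lceil(4+\log\lam)/\gamma\rceil$. Since $N^3\leq e^{3N}$, we get
$d(KN^2)\leq e^{-N}\leq e^{-1}$.

At time $t$, the chain $\CA(N,p)$ is the chain $\CA_d(N,p)$ after an
independent Poisson number of steps with mean $(N-1)t$. Averaging the first
bound in \eqref{eq:final} over this number gives
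$d(t)\leq N^3\lam^Ne^{-\gamma t}$ in continuous time, and so
$d(KN)\leq e^{-1}$.
\end{proof}

This completes the proof of the main theorem. In \cite{BBHM} the corollary
is deduced from the fact that $\CA_d(N,p)$ is a lazy version of the
Metropolis chain. Removing laziness can in general create periodicity, so
we give a direct argument.

\begin{proof}[Proof of Corollary \ref{cor:met}]
Realize a Metropolis step as follows: with probability $1-\theta$ sort the
chosen pair into increasing order, and otherwise switch it. Redefine $T_k$
as the first step at which the pair $\{k,k+1\}$ is chosen and sorted. A
switch preserves the relation between $\sigma$ and $\sigma^*$, so Lemma
\ref{lem:couple} holds with the same proof.

Choose $\alpha\in(0,1]$ with $(1+\lam)^\alpha\leq 1+(1-\theta)/4$, and let
$c=\min\{\alpha\gamma,(1-\theta)/2\}$. We claim that for the Metropolis
chain
\begin{equation}\label{eq:met}
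\E_\sigma\bigl[W(\sigma_1)^\alpha\one_{\{T_k>1\}}\bigr]
\leq\Bigl(1-\frac{c}{N-1}\Bigr)W(\sigma)^\alpha .
\end{equation}

Suppose first that $k$ and $k+1$ are not adjacent in $\sigma$, so that
$T_k>1$ for both chains. The transition matrices $P$ of $\CA_d(N,p)$ and
$M$ of the Metropolis chain satisfy $P-I=p(M-I)$. Thus \eqref{eq:drift}
gives $MW(\sigma)\leq(1-\frac{\gamma}{N-1})W(\sigma)$. Then \eqref{eq:met}
follows from Jensen's inequality and $(1-u)^\alpha\leq 1-\alpha u$.

Suppose next that they are the two cards next to gap $i$, so that $W=w_i$.
If gap $i$ is chosen, then $T_k=1$ with probability $1-\theta$, and
otherwise $W$ is unchanged. If gap $i-1$ or $i+1$ is chosen, then by
\eqref{eq:rule} the weight $W$ grows by a factor of at most $1+\lam$. No
other gap changes $W$. Hence the left side of \eqref{eq:met} is at most
\[
\Bigl(1+\frac{2((1+\lam)^\alpha-1)-(1-\theta)}{N-1}\Bigr)W^\alpha
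\leq\Bigl(1-\frac{1-\theta}{2(N-1)}\Bigr)W^\alpha .
\]

This proves \eqref{eq:met}. As $1\leq W^\alpha\leq N\lam^N$, we obtain
\eqref{eq:final} with $c$ in place of $\gamma$, and we may take
$K'=\lceil(4+\log\lam)/c\rceil$.
\end{proof}

Finally, consider the dependence on $p$. For fixed $1/2<p<1$ and
$N\to\infty$, inequality \eqref{eq:final} bounds the mixing time of
$\CA_d(N,p)$ by
\[
\Bigl(\frac{\log(p/q)}{2(1-2\sqrt{pq})}+o(1)\Bigr)N^2 .
\]
As $p\downarrow 1/2$ the coefficient is asymptotic to $2/(2p-1)$, as in the
bound of \cite{LP} for the exclusion process. Labb\'e and Lacoin \cite{LL}
showed that the mixing time of $\CA(N,p)$ is asymptotic to $2N/(2p-1)$ for
every $p>1/2$. The argument above does not give that sharper result.

\begin{thebibliography}{99}

\bibitem{BBHM} I. Benjamini, N. Berger, C. Hoffman and E. Mossel, Mixing
times of the biased card shuffling and the asymmetric exclusion process,
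\emph{Trans. Amer. Math. Soc.} 357 (2005), 3013--3029; arXiv:math/0207199.

\bibitem{BD} R. Bubley and M. Dyer, Path coupling: a technique for proving
rapid mixing in Markov chains, \emph{Proc. 38th FOCS} (1997), 223--231.

\bibitem{B} A. Bufetov, Interacting particle systems and random walks on
Hecke algebras, arXiv:2003.02730.

\bibitem{DR} P. Diaconis and A. Ram, Analysis of systematic scan Metropolis
algorithms using Iwahori--Hecke algebra techniques, \emph{Michigan Math.
J.} 48 (2000), 157--190.

\bibitem{FGM} P. A. Ferrari, P. Gon\c calves and J. B. Martin, Collision
probabilities in the rarefaction fan of asymmetric exclusion processes,
arXiv:0804.1770.

\bibitem{G} J. G\"artner, Convergence towards Burgers' equation and
propagation of chaos for weakly asymmetric exclusion processes,
\emph{Stochastic Process. Appl.} 27 (1988), 233--260.

\bibitem{GLV} R. Gheissari, H. Lee and E. Vigoda, Mixing of general biased
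adjacent transposition chains, arXiv:2511.02725.

\bibitem{GZ} G. R. W. Greaves and H. Zhu, Spectral gap of biased
adjacent-transposition chains, arXiv:2603.26303.

\bibitem{GPR} S. Greenberg, A. Pascoe and D. Randall, Sampling biased
lattice configurations using exponential metrics, \emph{Proc. 20th SODA}
(2009), 76--85; full version arXiv:1704.07322.

\bibitem{LL} C. Labb\'e and H. Lacoin, Cutoff phenomenon for the asymmetric
simple exclusion process and the biased card shuffling, \emph{Ann. Probab.}
47 (2019), 1541--1586; arXiv:1610.07383.

\bibitem{LP} D. A. Levin and Y. Peres, Mixing of the exclusion process with
small bias, \emph{J. Stat. Phys.} 165 (2016), 1036--1050; arXiv:1608.03633.

\bibitem{SS} D. Schmid and A. Sly, Mixing times for the TASEP on the
circle, arXiv:2203.11896.

\bibitem{W} D. B. Wilson, Mixing times of lozenge tiling and card shuffling
Markov chains, \emph{Ann. Appl. Probab.} 14 (2004), 274--325.

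\bibitem{Z} L. Zhang, Cutoff profile of the Metropolis biased card
shuffling, arXiv:2208.13383.

\end{thebibliography}

\end{document}
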